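# Continuous randomness below an $n$-random real

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porter proved that every noncomputable real computable from a 2-random real is Martin-Löf random for a continuous $\emptyset'$-computable measure. We strengthen this in two ways. First, for $n\ge3$, every noncomputable real below an $n$-random is itself $n$-random for a continuous measure. For $n=2$ this holds if the real is not high, and it fails in general. It follows that $\mathrm{NCR}_n$ is a union of Turing degrees exactly when $n\ge 3$. Second, a single measure suffices in Porter's theorem, and we determine the $\Delta^0_2$ oracles that compute such a measure. We also answer Porter's question: a weakly 2-random real can compute a noncomputable member of $\mathrm{NCR}_1$.

## 1. Introduction

Reals are elements of $2^\omega$, and $\lambda$ is Lebesgue measure. Measures are probability measures unless we call them finite measures. A measure is *continuous* if it has no atoms.

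A real $Y$ is *$n$-random for $\mu$* if there is an oracle $R$ computing $\mu$ such that $Y$ is $\mu$-Martin-Löf random relative to $R^{(n-1)}$. This agrees with the definition of Reimann and Slaman [RS], since an oracle computes $\mu$ exactly when it computes a representation of $\mu$. The set $\mathrm{NCR}_n$ consists of the reals that are not $n$-random for any continuous measure. Randomness with no measure mentioned refers to $\lambda$.

### Previous results

Reimann and Slaman [RS] obtained 1-randomness for continuous measures below 3-random reals. The best previous result that we know is the following improvement.

**Theorem (Porter [P, Theorem 2.1]).** *Every noncomputable real computable from a 2-random real is Martin-Löf random, relative to $\emptyset'$, for a continuous $\emptyset'$-computable measure.*

As Porter points out, this gives 1-randomness for the measure, not 2-randomness, because computing the measure uses up a jump. Starting from an $n$-random, his argument gives $(n-1)$-randomness.

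Haken's theorem ([H, Theorem 5]; see [RS, §1]) has a similar loss. It says that for $n>2$, a real that is $n$-random for some measure, and is not an atom of it, is $(n-2)$-random for a continuous measure.

Porter also asked whether a weakly 2-random real can compute a noncomputable member of $\mathrm{NCR}_1$.

### New results

Our main theorem removes the loss of a jump.

**Theorem A.** *Let $n\ge2$, let $X$ be $n$-random, and let $Y\le_T X$ be noncomputable. If $n=2$, assume also that $Y\oplus\emptyset'\not\ge_T\emptyset''$, which holds whenever $Y$ is not high. Then $Y$ is $n$-random for a continuous measure.*

**Corollary B.**

1. *For $n\ge3$, $\mathrm{NCR}_n$ is closed under Turing equivalence.*
2. *For $n\ge3$, a real is $n$-random for a continuous measure if and only if it is $n$-random for some measure of which it is not an atom.*
3. *Both statements fail for $n=1$ and for $n=2$. The extra assumption in Theorem A cannot be dropped.*
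4. *A nonzero degree below $\mathbf 0''$ that is bounded by a 2-random contains a member of $\mathrm{NCR}_2$ if and only if it is high.*

Part 2 replaces Haken's $n-2$ by $n$.

The measure in Theorem A depends on $Y$ and need not be $\emptyset'$-computable. The next theorem instead optimizes the complexity of the measure.

An oracle $A$ is *almost everywhere (a.e.) dominating* if, for almost every $X$, each $X$-computable function is dominated by an $A$-computable function. There are incomplete c.e. sets with this property [CGM].

**Theorem C.**

1. *If $A$ is a.e. dominating, there is a single continuous $A$-computable measure $\mu_A$ with the following property. For every $B\ge_T A$, every noncomputable real computable from a $B$-random real is $\mu_A$-random relative to $B$.*
2. *Every 2-random $X$ is Turing equivalent to a real $Y$ with the following property. If $X$ is $A$-random and $Y$ is 1-random for a continuous $A$-computable measure, then $A$ is a.e. dominating.*

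Porter's theorem follows by taking $A=B=\emptyset'$. For $A\le_T\emptyset'$, the measure in his theorem can always be taken $A$-computable exactly when $A$ is a.e. dominating.

Finally, we answer Porter's question. The example has a randomness property stronger than weak 2-randomness.

**Theorem D.** *There is a real $X\le_T\emptyset''$ that is computably random relative to $\emptyset'$, hence weakly 2-random, and is Turing equivalent to a member of $\mathrm{NCR}_1$.*

To prove Theorem A, we decompose most of Lebesgue measure on a suitable set into uniform measures on perfect trees whose jumps are under control. We then show that $Y$ is the image of a random path through one of these trees.

Computationally weak perfect subsets of sets of positive measure were constructed by Chong, Li, Wang and Yang [CLWY], and their jumps are studied in [J]. The idea of forcing with closed sets of positive measure comes from [CLWY]. Here a single tree is not enough: we need a distribution on trees whose paths nearly reproduce a given measure.

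## 2. Conventions and standard facts

We write $[\sigma]$ for the cylinder of $\sigma$, $\|\nu\|$ for the total mass of a finite measure $\nu$, and $\lambda_P$ for the finite measure $E\mapsto\lambda(E\cap P)$. Prefix-free complexity is $K$, with decreasing computable approximation $K_s$.

A Turing functional $\Phi$ is given by a computable monotone map on strings. Its domain is the set of reals on which it has infinite output.

We often use Solovay's form of randomness. A real is $\mu$-random relative to $R$ if and only if it lies in only finitely many members of each uniformly $\Sigma^0_1(R)$ sequence with summable $\mu$-measures.

We use the following facts and their relativizations. See [DH] for (F3)–(F5), and [P, §1] and [RS, §2] for (F1) and (F2).

* **(F1)** If $F$ is a total $B$-computable map and $Z$ is $B$-random, then $F(Z)$ is random relative to $B$ for the image measure $F_*\lambda$. Conversely, if $\mu$ is $R$-computable, $B\ge_T R$, and $Y$ is $\mu$-random relative to $B$, then $Y\le_T Z\oplus R$ for some $B$-random $Z$. (The converse combines the Levin–Kautz theorem with Shen's theorem on preimages of random reals.)
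* **(F2)** If $\mu$ is $R$-computable and $Y$ is $\mu$-random relative to $R$, then $Y\le_T R$ if and only if $Y$ is an atom of $\mu$.
* **(F3)** Every $K$-trivial real is $\Delta^0_2$. A 2-random real computes no noncomputable $\Delta^0_2$ real.
* **(F4)** A $\Pi^0_1(A)$ class containing an $A$-random real has positive measure. If it has positive measure, it contains a tail of every $A$-random real (Kučera).
* **(F5)** From an index of a nonempty $\Pi^0_1(\emptyset')$ class, $\emptyset''$ uniformly computes a member $C$ with $(C\oplus\emptyset')'\le_T\emptyset''$ (low basis theorem).
* **(F6)** The following are equivalent [KMS]: $A$ is a.e. dominating; every $A$-random real is 2-random; $K^A\le K^{\emptyset'}+O(1)$. In particular, $\emptyset'$ is a.e. dominating.

## 3. Removing atoms

Say that $\Phi$ is *diffuse on* a Borel set $D$ if $D\subseteq\operatorname{dom}\Phi$ and $\lambda(D\cap\Phi^{-1}\{Y\})=0$ for every real $Y$.

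The next lemma plays the role of the special functionals of [BDL] in Porter's proof. It uses the "hungry sets" method of Hirschfeldt, Nies and Stephan [HNS].

**Lemma 1.** *Uniformly in $\Phi$, there is a $\Pi^0_2$ class $D_\Phi$ on which $\Phi$ is diffuse and which contains every $X\in\operatorname{dom}\Phi$ such that $\Phi(X)$ is not $K$-trivial. In particular, it contains every 2-random $X\in\operatorname{dom}\Phi$ with $\Phi(X)$ noncomputable.*

*Proof.* Fix $k$. We enumerate pairwise disjoint open sets $C_\eta$, indexed by strings $\eta$, and let $U_k$ be their union. Consider every pair of strings $(\sigma,\eta)$ at infinitely many stages. When the pair is considered at stage $s$, check whether
$$\Phi(\sigma)\succeq\eta\quad\text{and}\quad \lambda(C_{\eta,s})+2^{-|\sigma|}\le 2^{-k-K_s(|\eta|)}.$$
If so, add to $C_\eta$ the part of $[\sigma]$ not yet in $U_k$.

A member of $\Phi^{-1}\{Y\}$ can belong to $C_\eta$ only if $\eta\prec Y$. Hence
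$$\lambda(U_k\cap\Phi^{-1}\{Y\})\le\sum_\ell 2^{-k-K(\ell)}\le2^{-k}.$$
So $\Phi$ is diffuse on $D_\Phi=\operatorname{dom}\Phi\cap\bigcap_kU_k$.

Suppose $\Phi(X)=Y$ and $X\notin U_k$. For $\eta\prec Y$, no pair $(\sigma,\eta)$ with $\sigma\prec X$ ever passes the check. Taking $\sigma$ long and $s$ large gives $\lambda(C_\eta)\ge2^{-k-K(|\eta|)-1}$.

The function $\eta\mapsto\lambda(C_\eta)$ is lower semicomputable and has sum at most 1. By the coding theorem, $K(\eta)\le K(|\eta|)+O(1)$ for all $\eta\prec Y$. Thus $Y$ is $K$-trivial. The last assertion follows from (F3). ∎

The next lemma is a pointwise form of the regularity results in [KMS].

**Lemma 2.** *Let $A$ be a.e. dominating, and let $D_i$ be the $i$-th $\Pi^0_2$ class. There are uniformly $\Pi^0_1(A)$ classes $Q_{i,k}\subseteq D_i$ such that every $A$-random member of $D_i$ lies in some $Q_{i,k}$.*

*Proof.* All constructions below are uniform in $i$. Write $D_i=\bigcap_jG_j$, where the $G_j$ are decreasing and uniformly $\Sigma^0_1$, with increasing clopen approximations $G_{j,s}$. Using $\emptyset'$, find $s_j$ with $\lambda(G_{j+1}\setminus G_{j+1,s_j})\le2^{-j-1}$. The sets
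$$O_j=G_j\setminus G_{j+1,s_j}$$
are uniformly $\Sigma^0_1(\emptyset')$, and $\sum_j\lambda(O_j)\le2$.

Choose uniformly $\emptyset'$-c.e. prefix-free sets $I_j$ generating the $O_j$. By the Kraft–Chaitin theorem and (F6), there is a constant $c$, independent of $i$ and $j$, such that
$$K^A(i,j,\sigma)\le|\sigma|+i+c$$
for all $\sigma\in I_j$. Let $O_j^*$ be the union of all cylinders $[\sigma]$ satisfying this inequality. These sets are uniformly $\Sigma^0_1(A)$, they contain the $O_j$, and $\sum_j\lambda(O_j^*)\le2^{i+c}$. Put
$$Q_{i,\langle N,s\rangle}=G_{N,s}\setminus\bigcup_{j\ge N}O_j^*.$$
Since $G_j\setminus O_j^*\subseteq G_{j+1}$, this class is contained in $D_i$. An $A$-random member of $D_i$ lies in only finitely many $O_j^*$, so it belongs to one of these classes. ∎

**Proof of Theorem C(1).** Lemmas 1 and 2 give an effective list of pairs $(\Phi_j,Q_j)$ such that $Q_j$ is $\Pi^0_1(A)$ and $\Phi_j$ is diffuse on $Q_j$. By (F6), every $A$-random real is 2-random. So whenever $X$ is $A$-random and $Y\le_TX$ is noncomputable, there is $j$ with $X\in Q_j$ and $\Phi_j(X)=Y$.

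Following Porter, we extend $\Phi_j{\restriction}Q_j$ to a total $A$-computable map $\Psi_j$. Let $Q_{j,s}$ be decreasing $A$-computable clopen approximations of $Q_j$. To compute $\Psi_j(Z)(i)$, find the least $s\ge i$ such that $Z\notin Q_{j,s}$ or $|\Phi_j(Z{\restriction}s)|>i$. In the first case output $Z(i)$. Otherwise output $\Phi_j(Z{\restriction}s)(i)$.

On $Q_j$ we have $\Psi_j=\Phi_j$. Off $Q_j$, the real $\Psi_j(Z)$ is a finite modification of $Z$. So every fibre of $\Psi_j$ is null, and $\mu_j=(\Psi_j)_*\lambda$ is continuous.

Put $\mu_A=\sum_j2^{-j-1}\mu_j$. This measure is continuous and $A$-computable. If $X$ above is $B$-random, then $Y$ is $\mu_j$-random relative to $B$ by (F1). Since $\mu_j\le2^{j+1}\mu_A$, it is also $\mu_A$-random relative to $B$. ∎

## 4. Packing a measure with trees

Fix a functional $\Phi$. A *tree* is a map $T:2^{<\omega}\to2^{<\omega}$ such that $T(\varnothing)=\varnothing$ and, for every $v$:

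* $T(v0)$ and $T(v1)$ extend $T(v)$;
* $\Phi(T(v0))$ and $\Phi(T(v1))$ are incompatible.

Put $T(Z)=\bigcup_kT(Z{\restriction}k)$. The map $Z\mapsto\Phi(T(Z))$ is total, injective and $T$-computable. We identify $T$ with its graph, coded as a real.

A *finite tree of height $k$* is a map $t$ on $2^{\le k}$ satisfying the same conditions. Its *leaves* are the $2^k$ strings $t(v)$ with $|v|=k$. They are pairwise incompatible and have length at least $k$. Let $\mathcal F_s$ be the set of finite trees whose values all have length at most $s$. This is a finite set, computable from $s$, and its members have height at most $s$.

Let $(W_e)$ list the c.e. sets of finite trees, with enumerations satisfying $W_{e,s}\subseteq\mathcal F_s$. A finite or infinite tree *meets* a set $W$ if it extends, as a function, some member of $W$. Let $e_k$ be an index, computable from $k$, for the set of all finite trees of height $k$.

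For a function $h$, let $\mathcal K_h$ be the set of trees $T$ such that for every $e$,
$$T\text{ meets }W_e\ \Longrightarrow\ T\text{ meets }W_{e,h(e)}.$$
Every $T\in\mathcal K_h$ satisfies $|T(v)|\le h(e_{|v|})$. Being the graph of a tree with this bound is a $\Pi^0_1(h)$ condition, so $\mathcal K_h$ is a $\Pi^0_1(h)$ class, uniformly in $h$. Each statement $i\in T'$ says that $T$ meets a certain $W_e$, with $e$ computable from $i$. Therefore
$$T'\le_TT\oplus h\qquad\text{for all }T\in\mathcal K_h.\tag{1}$$

A finite tree *lies in* a closed set $Q$ if the cylinder of each of its leaves intersects $Q$. Call $Q$ *$(t,W)$-free* if no finite tree that extends $t$ and lies in $Q$ meets $W$.

If $t\in\mathcal F_s$, then to check $(t,W_{e,s})$-freeness it suffices to consider extensions in $\mathcal F_s$. Indeed, if a witness extends both $t$ and some $u\in W_{e,s}$, then the taller of $t$ and $u$ is also a witness. In particular, $(t,W_{e,s})$-freeness of a clopen set is decidable.

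An *$s$-clopen* set is a union of cylinders of length $s$.

**Lemma 3.** *Let $t$ be a finite tree, $e$ an index, and $\delta>0$ a rational. The following statement holds for all sufficiently large $s$, and it is a $\Pi^0_1$ property of $(t,e,\delta,s)$.*

> $(*)$ *For every $(t,W_{e,s})$-free $s$-clopen set $S$, there is a $(t,W_e)$-free closed set $Q$ with $\lambda(S\setminus Q)\le\delta$.*

*Proof.* We begin with a compactness observation. Suppose that $S_r$ is a $(t,W_{e,r})$-free closed set for infinitely many $r$. Pass to a subsequence along which, for each $\ell$, the union of the length-$\ell$ cylinders intersecting $S_r$ is eventually a fixed set $G_\ell$. The $G_\ell$ decrease. Put $Q=\bigcap_\ell G_\ell$.

Any cylinder intersecting $Q$ intersects $S_r$ for all large $r$ in the subsequence. Hence $Q$ is $(t,W_e)$-free. For each $\ell$ we eventually have $S_r\subseteq G_\ell$, so $\lambda(S_r\setminus Q)\to0$ along the subsequence.

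If $(*)$ failed for infinitely many $s$, this observation applied to the counterexamples would give a contradiction.

For the complexity bound, fix $S$. We claim that the required $Q$ exists if and only if, for every $r$ with $t\in\mathcal F_r$, there is a $(t,W_{e,r})$-free $r$-clopen set $S_r$ with $\lambda(S\setminus S_r)\le\delta$. Given $Q$, take $S_r$ to be the union of the length-$r$ cylinders intersecting $Q$. Given the $S_r$, the observation supplies $Q$. This equivalent condition is $\Pi^0_1$, and there are only finitely many $s$-clopen sets $S$. ∎

For a finite measure $\tau$ concentrated on trees, let $\bar\tau$ be the image of $\tau\times\lambda$ under $(T,Z)\mapsto T(Z)$.

**Lemma 4 (packing).** *There are uniformly $\emptyset'$-computable functions $h_m$ with the following property. If $\Phi$ is diffuse on a Borel set $P$, then there is a finite measure $\tau$ concentrated on $\mathcal K_{h_m}$ such that*
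$$\bar\tau\le\lambda_P\qquad\text{and}\qquad\|\tau\|\ge\lambda(P)-2^{-m}.$$

*Proof.* **The function $h=h_m$.** Put $h(-1)=0$ and $N_0=1$. Given $h(e-1)$ and $N_e$, put
$$\delta_e=2^{-m-e-1-h(e-1)}/N_e.$$
Let $h(e)$ be the least $s>h(e-1)$ such that $(*)$ holds for $(t,e,\delta_e,s)$ for every $t\in\mathcal F_{h(e-1)}$. Put $N_{e+1}=N_e(|\mathcal F_{h(e)}|+1)$. By Lemma 3, $h$ is total and $\emptyset'$-computable, uniformly in $m$. The rest of the construction need not be effective.

**Packets.** We may assume $\lambda(P)>0$. A finite measure is *balanced on* $t$ if it is concentrated on the leaf cylinders of $t$ and gives them equal mass. A measure balanced on an extension of $t$ is also balanced on $t$. A *packet* is a pair $(t,\nu)$ with $\nu$ nonzero and balanced on $t$.

We build a finitely branching hierarchy of packets. Its root, at level 0, is the tree of height 0 with the measure $\lambda_P$. We maintain the following properties.

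* Level $e$ has at most $N_e$ packets, and their trees are in $\mathcal F_{h(e-1)}$.
* The children of $(t,\nu)$ have trees extending $t$ and measures whose sum is at most $\nu$.

Let $(t,\nu)$ be at level $e$, and put $s=h(e)$. List the trees $u\in\mathcal F_s$ that extend $t$ and meet $W_{e,s}$. Start with $\rho=\nu$ and process these trees in turn. For a tree $u$, let $a$ be the minimum $\rho$-measure of its leaf cylinders. If $a>0$, put
$$\nu_u=\sum_{\sigma\text{ a leaf of }u}\frac{a}{\rho[\sigma]}\,\rho{\restriction}[\sigma],$$
make $(u,\nu_u)$ a *positive child*, and replace $\rho$ by $\rho-\nu_u$.

At the end, $\rho$ is still balanced on $t$, and every listed tree has a leaf cylinder of $\rho$-measure zero. Hence the union $S$ of the length-$s$ cylinders of positive $\rho$-measure is $(t,W_{e,s})$-free. Choose a $(t,W_e)$-free closed set $Q$ by $(*)$. Since $\rho\le\lambda$ and $\rho$ is concentrated on $S$,
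$$\rho(2^\omega\setminus Q)\le\lambda(S\setminus Q)\le\delta_e.$$

Restrict $\rho$ to $Q$. Then scale it down on each leaf cylinder of $t$ so that all have the smallest of their masses. Call the result $\rho^*$. If it is nonzero, make $(t,\rho^*)$ the *negative child*.

Each of the at most $2^{h(e-1)}$ leaves loses mass at most $\delta_e$. So the total loss from level $e$ to level $e+1$ is at most $2^{-m-e-1}$. Every level therefore has total mass at least $\lambda(P)-2^{-m}$.

**Branches give members of $\mathcal K_h$.** We first show that no negative child is created when $e=e_k$. Suppose $(t,\rho^*)$ were one, with associated closed set $Q$. We have $\rho^*\le\lambda_P$, and $\Phi$ is diffuse on $P$. So if $\rho^*[\sigma]>0$, the image of $\rho^*{\restriction}[\sigma]$ under $\Phi$ is nonzero and has no atoms. It follows that $\sigma$ has two extensions of positive $\rho^*$-measure with incompatible $\Phi$-images.

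Repeating this, we extend $t$ to a finite tree of height at least $k$ whose leaf cylinders all have positive $\rho^*$-measure. That tree lies in $Q$ and meets $W_{e_k}$, contradicting freeness.

Thus all packets at levels beyond $e_k$ have trees of height at least $k$. So the union $T_b$ of the finite trees along an infinite branch $b$ of the hierarchy is a tree.

If $b$ passes from level $e$ to a positive child, then $T_b$ meets $W_{e,h(e)}$. If it passes to the negative child, all later measures on $b$ are concentrated on the associated set $Q$. All later finite trees then lie in $Q$, so $T_b$ does not meet $W_e$. Hence $T_b\in\mathcal K_h$.

**The measure $\tau$.** For a packet $p=(t_p,\nu_p)$, let $w(p)$ be the decreasing limit, as $e\to\infty$, of the total mass of its descendants at level $e$. Then $w(p)\le\|\nu_p\|$, and $w(p)$ is the sum of $w$ over the children of $p$. So $w$ defines a finite measure on the infinite branches, of mass at least $\lambda(P)-2^{-m}$. Let $\tau$ be its image under the continuous map $b\mapsto T_b$.

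Fix a string $\sigma$ and a level $e>e_{|\sigma|}$. For a packet $p$ at this level, every leaf of $t_p$ has length at least $|\sigma|$. If $b$ passes through $p$, then $\lambda\{Z:T_b(Z)\succ\sigma\}$ is the fraction of these leaves that extend $\sigma$. By balance, this fraction is $\nu_p[\sigma]/\|\nu_p\|$. Summing over level $e$ gives
$$\bar\tau[\sigma]=\sum_p w(p)\frac{\nu_p[\sigma]}{\|\nu_p\|}\le\sum_p\nu_p[\sigma]\le\lambda_P[\sigma].$$
The inequality extends from cylinders to open sets, and then to Borel sets by regularity. ∎

## 5. Proof of Theorem A

We need Kautz's generalized lowness argument for an arbitrary finite measure.

**Lemma 5.** *If $\tau$ is a $C$-computable finite measure and a real $T$ is $\tau$-random relative to $C^{(j)}$, then $(T\oplus C)^{(j)}\le_TT\oplus C^{(j)}$.*

*Proof.* For $j=1$, let $G_i=\{Z:i\in(Z\oplus C)'\}$. The oracle $C'$ finds clopen sets $G_i^*\subseteq G_i$ with $\tau(G_i\setminus G_i^*)\le2^{-i}$. The differences are uniformly $\Sigma^0_1(C')$, so $T$ lies in only finitely many of them. Hence $(T\oplus C)'\le_TT\oplus C'$. The general case follows by applying this with $C,C',\dots,C^{(j-1)}$ in turn. ∎

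Let $n,X,Y$ be as in Theorem A. Write $Y=\Phi(X)$ and $B=\emptyset^{(n-1)}$. By Lemmas 1 and 2, there is a $\Pi^0_1(\emptyset')$ class $P\ni X$ on which $\Phi$ is diffuse.

**Step 1: controlling higher jumps.** We construct uniformly $\Pi^0_1(B)$ classes of trees $\mathcal L_m$, and finite measures $\tau_m$ on trees, such that
$$T^{(n-1)}\le_TT\oplus B\quad\text{for all }T\in\mathcal L_m,\tag{2}$$
$$\bar\tau_m\le\lambda_P\quad\text{and}\quad\tau_m(\mathcal L_m)\ge\lambda(P)-3\cdot2^{-m}.\tag{3}$$

For $n=2$, take $\mathcal L_m=\mathcal K_{h_m}$ and use (1) and Lemma 4.

Suppose $n\ge3$. Using $\emptyset''$, choose a rational $q_m$ between $\lambda(P)-2^{-m+1}$ and $\lambda(P)-2^{-m}$. Code a finite measure $\tau$ of mass at most 1 by a real listing binary expansions of its values on cylinders. Being such a code is a $\Pi^0_1$ condition. Impose three further conditions:

* $\tau[\eta]=0$ whenever $[\eta]\cap\mathcal K_{h_m}=\emptyset$;
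* $\|\tau\|\ge q_m$;
* $\bar\tau[\sigma]\le\lambda(P\cap[\sigma])$ for every $\sigma$.

Each condition is $\Pi^0_1(\emptyset')$ in the code. For the third, $\bar\tau[\sigma]$ is the $(\tau\times\lambda)$-measure of the $\Sigma^0_1$ class
$$\{(T,Z):\exists v\prec Z\ \exists\sigma'\succeq\sigma\ \ \langle v,\sigma'\rangle\in T\}.$$
So it is lower semicomputable from the code, while $\lambda(P\cap[\sigma])$ is upper semicomputable from $\emptyset'$.

By Lemma 4, the resulting class of codes is nonempty. By (F5), $\emptyset''$ uniformly computes a member $C_m$ with $(C_m\oplus\emptyset')'\le_T\emptyset''$. Let $\tau_m$ be the measure it codes. Obtain $\mathcal L_m$ from $\mathcal K_{h_m}$ by removing the $m$-th component of a universal $\tau_m$-test relative to $B$. This is uniform in $m$, and (3) holds.

To check (2), put $C=C_m\oplus\emptyset'$. Then $C^{(n-2)}\equiv_TB$. For $T\in\mathcal L_m$, (1) and Lemma 5 give
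$$T^{(n-1)}\le_T(T\oplus C)^{(n-2)}\le_TT\oplus B.$$

**Step 2: images of random paths.** Let $(U_m^R)$ be a universal oracle Martin-Löf test for $\lambda$. Put
$$\mathcal E_m=\{(T,Z):T\in\mathcal L_m,\ Z\notin U_m^{T\oplus B}\},\qquad H_m=\{\Phi(T(Z)):(T,Z)\in\mathcal E_m\}.$$
The classes $\mathcal E_m$ are uniformly $\Pi^0_1(B)$, and the computable map $(T,Z)\mapsto\Phi(T(Z))$ is total on them. By compactness, the $H_m$ are uniformly $\Pi^0_1(B)$. Fix decreasing, uniformly $B$-computable clopen approximations $H_{m,s}$.

It suffices to show that $Y\in H_m$ for some $m$. In that case $Y=\Phi(T(Z))$, where $Z$ is random relative to $T\oplus B$, and hence relative to $T^{(n-1)}$ by (2). The image of $\lambda$ under the injection $Z\mapsto\Phi(T(Z))$ is a continuous $T$-computable measure. By (F1), $Y$ is $n$-random for it.

By (3) and Fubini's theorem, $(\tau_m\times\lambda)(\mathcal E_m)\ge\lambda(P)-4\cdot2^{-m}$. The map $(T,Z)\mapsto T(Z)$ sends $\mathcal E_m$ into $\Phi^{-1}(H_m)$. Since $\bar\tau_m\le\lambda_P$, we obtain
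$$\lambda\bigl(P\setminus\Phi^{-1}(H_m)\bigr)\le4\cdot2^{-m}.\tag{4}$$

Suppose for a contradiction that $Y\notin H_m$ for every $m$.

**Step 3: the case $n\ge3$.** The classes
$$V_m=\{Z:\exists s\ \ [\Phi(Z{\restriction}s)]\cap H_{m,s}=\emptyset\}$$
are uniformly $\Sigma^0_1(B)$, and $P\cap V_m=P\setminus\Phi^{-1}(H_m)$. As $B\ge_T\emptyset''$, it computes clopen sets $P_m\supseteq P$ with $\lambda(P_m\setminus P)\le2^{-m}$. By (4), $\lambda(P_m\cap V_m)\le5\cdot2^{-m}$. All these sets contain $X$, contradicting its $B$-randomness.

**Step 4: the case $n=2$.** We adapt the difference-test argument of Franklin and Ng [FN]. Fix a $\emptyset'$-computable enumeration of $\emptyset''$. If $m$ enters at stage $s_m$, form the class
$$\{Z\in P:\Phi(Z)\notin H_{m,s_m}\}.$$
It is $\Pi^0_1(\emptyset')$, because $\Phi$ is total on $P$ and $H_{m,s_m}$ is clopen. By (4), it has measure at most $4\cdot2^{-m}$. So $\emptyset'$ can find a clopen superset $J_m$ of measure at most $5\cdot2^{-m}$. If $m\notin\emptyset''$, let $J_m$ be empty.

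The $J_m$ are uniformly $\Sigma^0_1(\emptyset')$, so $X$ lies in only finitely many of them. Hence $Y\in H_{m,s_m}$ for almost all $m\in\emptyset''$.

On the other hand, $Y\oplus\emptyset'$ computes a function $u$ with $Y\notin H_{m,u(m)}$ for all $m$. Then $s_m<u(m)$ for almost all $m\in\emptyset''$. So $\emptyset''\le_TY\oplus\emptyset'$, contrary to hypothesis. This proves Theorem A. ∎

## 6. Lower bounds

The idea that long gaps force a continuous measure to compute fast-growing functions is due to Reimann and Slaman; see [BGMS] and [LR].

**Lemma 6.** *Let $Y=\{y_0<y_1<\cdots\}$ be an infinite set that is 1-random for a continuous measure $\mu$. Then every oracle $A$ computing $\mu$ computes a function $g$ with $g(i)\ge y_i$ for all $i$.*

*Proof.* Let $V_k$ be the union of the cylinders $[\sigma0^r]$ with $|\sigma|=k$ and $\mu[\sigma0^r]<4^{-k}$. For fixed $\sigma$ these cylinders are nested, so $\mu(V_k)\le2^{-k}$. The $V_k$ are uniformly $\Sigma^0_1$ in any oracle computing $\mu$. Hence there is $k_0$ with $Y\notin V_k$ for all $k\ge k_0$.

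Since $\mu$ is continuous, $A$ can find $r(k)$ with $\mu[\sigma0^{r(k)}]<4^{-k}$ for all $\sigma$ of length $k$. Then $Y$ intersects the interval $[k,k+r(k))$ for every $k\ge k_0$. Iterating $k\mapsto k+r(k)$ from $k_0$ gives $g$. ∎

**Lemma 7.** *Let $P$ be a $\Pi^0_1(\emptyset')$ class. There is a total functional $\Gamma$, given by a length-preserving map on strings, such that for every $X\in P$:*

1. *$\Gamma(X)\equiv_TX$;*
2. *if $\Gamma(X)$ is 1-random for a continuous $A$-computable measure, then there is a $\Pi^0_1(A)$ class $Q$ with $X\in Q\subseteq P$.*

*Proof.* Choose a $\emptyset'$-computable set $S$ of strings, with computable approximation $S_s$, such that $P$ consists of the reals all of whose prefixes are in $S$. Let $\psi(\sigma)$ be the least $s\ge|\sigma|$ such that all prefixes of $\sigma$ are in $S_s$. Put $\psi(\sigma)=\infty$ if there is no such $s$. The relation $\psi(\sigma)\le y$ is decidable.

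Given $Z$, put $y_{-1}=-1$. Let $y_i$ be the least $y>y_{i-1}$ such that
$$y\ge\psi(Z{\restriction}i)\quad\text{and}\quad y\equiv Z(i)\pmod2,$$
and stop if there is no such $y$. Let $\Gamma(Z)$ be the set of the $y_i$ with $i\ge0$. Since $y_i\ge i$, we can compute $\Gamma(Z){\restriction}\ell$ from $Z{\restriction}\ell$. For $X\in P$ every $y_i$ exists, and their parities give $X$. This proves (1).

For (2), take $g\le_TA$ from Lemma 6, and put
$$Q=\{Z:\forall i\ \ \psi(Z{\restriction}i)\le g(i)\}.$$
Then $X\in Q$. Each prefix of a member of $Q$ belongs to $S_s$ for infinitely many $s$, and hence to $S$. So $Q\subseteq P$. ∎

**Proof of Theorem C(2).** Choose a $\Pi^0_1(\emptyset')$ class $P\ni X$ consisting of 2-random reals, and put $Y=\Gamma(X)$. Suppose $X$ is $A$-random and $Y$ is 1-random for a continuous $A$-computable measure. Lemma 7 gives a $\Pi^0_1(A)$ class $Q$ with $X\in Q\subseteq P$. By (F4), every $A$-random real has a tail in $Q$, and is therefore 2-random. By (F6), $A$ is a.e. dominating. ∎

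**Proof of Theorem D.** We build $X$ inside a $\Pi^0_1(\emptyset')$ class that has long stretches without branching along $X$. The method of coding against a martingale is that of Merkle and Mihailović [MM].

*Parameters.* Fix a computable enumeration of $\emptyset'$ and a $\emptyset'$-computable enumeration of $\emptyset''$. Let $f(k)$ be the least stage at which both are correct below $k$. We can compute $f(k)$ from $\emptyset'$ and the string $\emptyset''{\restriction}k$. Any function majorizing $f$ computes $\emptyset'$, and then $\emptyset''$. Put
$$a_0=0,\qquad b_k=a_k+f(k),\qquad a_{k+1}=b_k+3k+3.$$

Let $(d_e)$ list the partial $\emptyset'$-computable functions from strings to nonnegative rationals. Say that $d_e$ is *valid to length $\ell$* if it is defined on $2^{\le\ell}$ and is a martingale there with initial value 1. This property is decidable in $\emptyset''$.

By rational approximation and the savings trick (see [DH]), $X$ is computably random relative to $\emptyset'$ provided that $\liminf_\ell d_e(X{\restriction}\ell)<\infty$ for every $d_e$ that is valid to all lengths. Put
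$$E_k=\{e<k:d_e\text{ is valid to length }a_{k+1}\},\qquad M_k=\sum_{e\in E_k}2^{-e-a_{e+1}}d_e.$$

Let the *advice* $c_k<2^{2k}$ code the pair $(\emptyset''{\restriction}k,E_k)$. A fixed partial $\emptyset'$-computable procedure, given $k$ and $c_k$, finds $a_0,\dots,a_{k+1}$, the number $b_k$, and the values of $M_k$ up to length $a_{k+1}$.

*Construction of $X$.* Given $X{\restriction}a_k$, extend it to length $b_k$ by always choosing the least bit that does not increase $M_k$. Call this the *greedy extension*.

Call an extension $\sigma$ of $X{\restriction}b_k$ of length $a_{k+1}$ *good* if
$$M_k(\sigma)\le(1+2^{-k})M_k(X{\restriction}b_k).$$
By Markov's inequality, at least a $2^{-k-1}$ fraction of the $2^{3k+3}$ extensions are good. So there are at least $2^{2k+2}$ good extensions. Number them lexicographically from 0, and let $X{\restriction}a_{k+1}$ be the one numbered $c_{k+1}$. This defines $X\le_T\emptyset''$.

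*Randomness.* We have $E_{k+1}\subseteq E_k\cup\{k\}$, and a martingale with initial value 1 is at most $2^\ell$ at length $\ell$. Therefore
$$M_{k+1}(X{\restriction}a_{k+1})\le(1+2^{-k})M_k(X{\restriction}a_k)+2^{-k}.$$
So the numbers $M_k(X{\restriction}a_k)$ are bounded. If $d_e$ is valid to all lengths, it occurs with a fixed positive weight in every $M_k$ with $k>e$. It is therefore bounded on the strings $X{\restriction}a_k$.

Thus $X$ is computably random relative to $\emptyset'$. It is weakly 2-random because every null $\Pi^0_2$ class is covered by a Schnorr test relative to $\emptyset'$.

*The class $P$.* Run the following procedure with oracle $Z\oplus\emptyset'$, starting with advice 0. In round $k$:

1. Use the current advice to try to compute $a_k$, $b_k$, $a_{k+1}$ and $M_k$. With wrong advice, this may diverge.
2. Reject if $Z{\restriction}b_k$ is not the greedy extension of $Z{\restriction}a_k$.
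3. Reject if $Z{\restriction}a_{k+1}$ is not among the first $2^{2k+2}$ good extensions of $Z{\restriction}b_k$. Otherwise use its number as the next advice.

Let $P$ be the $\Pi^0_1(\emptyset')$ class of reals that are never rejected. Then $X\in P$. A real extending $X{\restriction}a_k$ reaches round $k$ with the correct advice, so
$$P\cap[X{\restriction}a_k]\subseteq[X{\restriction}b_k].\tag{5}$$

*A member of $\mathrm{NCR}_1$.* Apply Lemma 7 to $P$ and put $Y=\Gamma(X)\equiv_TX$. Suppose $Y$ is $\mu$-random relative to $R$, where $\mu$ is continuous and $R$-computable. Take a $\Pi^0_1(R)$ class $Q$ with $X\in Q\subseteq P$.

By continuity and compactness, $R$ computes an increasing function $r$, with $r(a)>a$, such that every cylinder of length $r(a)$ has $\mu$-measure less than $4^{-a}$.

For each $\sigma$ of length $a$, search for $\sigma^*\succeq\sigma$ of length $r(a)$ with $Q\cap[\sigma]\subseteq[\sigma^*]$. This inclusion is a $\Sigma^0_1(R)$ condition. For the first $\sigma^*$ found, if any, put $[\Gamma(\sigma^*)]$ into a set $V_a$. The $V_a$ are uniformly $\Sigma^0_1(R)$, and $\mu(V_a)\le2^{-a}$.

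If $r(a_k)\le b_k$, then by (5) the search for $\sigma=X{\restriction}a_k$ succeeds. It must return a prefix of $X$, so $Y\in V_{a_k}$. This can happen for only finitely many $k$. Hence, for almost all $k$,
$$a_{k+1}\le r(a_k)+3k+3.$$
By recursion, $R$ computes a function majorizing $k\mapsto a_{k+1}$, and therefore majorizing $f$. So $Y\le_T\emptyset''\le_TR$, contradicting (F2). ∎

## 7. Proof of Corollary B

**Parts 1 and 2.** The proof of Theorem A relativizes to any oracle $R$, with $R^{(j)}$ in place of $\emptyset^{(j)}$ and jumps of $T\oplus R$ in place of jumps of $T$. For $n\ge3$ it gives the following statement.

> If $X$ is random relative to $R^{(n-1)}$, $Y\le_TX\oplus R$, and $Y\not\le_TR$, then there are a real $T$ and a continuous $(T\oplus R)$-computable measure for which $Y$ is random relative to $(T\oplus R)^{(n-1)}$.

Suppose $W$ is $n$-random for $\mu$, as witnessed by $R$, and is not an atom of $\mu$. By (F2), $W\not\le_TR$. By (F1), $W\le_TX\oplus R$ for some $X$ that is random relative to $R^{(n-1)}$. So every $Y\equiv_TW$ is $n$-random for a continuous measure. This proves both parts.

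**Part 3.** For $n=1$, take $X$ and $Y=\Gamma(X)$ from the proof of Theorem D.

For $n=2$, let $X$ be the leftmost member of a nonempty $\Pi^0_1(\emptyset')$ class $P$ of 2-random reals, and put $Y=\Gamma(X)$. Suppose $Y$ is random relative to $R'$ for a continuous $R$-computable measure. By Lemma 7, $X$ is the leftmost member of a $\Pi^0_1(R)$ class. Then $Y\le_TX\le_TR'$, contradicting (F2).

In both cases $X$ is $n$-random, $Y\equiv_TX$, and $Y\in\mathrm{NCR}_n$. Moreover, $Y$ is $n$-random for the computable measure $\Gamma_*\lambda$. It is not an atom of that measure, since it is noncomputable.

**Part 4.** If the degree is not high, Theorem A applies to each of its members.

Suppose the degree is high. By Martin's characterization of highness, it computes a function dominating all computable functions. Coding by parity as in Lemma 7, we find an infinite set $Y$ in the degree whose increasing enumeration majorizes that function.

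If $Y$ were random relative to $R'$ for a continuous $R$-computable measure, then $R$ would be high by Lemma 6 and Martin's characterization. Then $Y\le_T\emptyset''\le_TR'$, contradicting (F2). So $Y\in\mathrm{NCR}_2$. ∎
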